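\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,dsfont,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\id}{\mathds{1}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}
\title[Joint numerical ranges of three matrices of size three]
{A short proof of the classification of joint numerical ranges
of three hermitian matrices of size three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Szyma\'nski, Weis, and \.Zyczkowski proved that the segments and ellipses
on the boundary of the joint numerical range of three hermitian $3$-by-$3$
matrices form one of eight configurations, provided there is no corner point.
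We derive their theorem from elementary linear algebra by attaching a matrix
of rank one to each of these faces. The proof needs no graph embedding, no
lattice of normal cones, and no classification of planar numerical ranges.
The same matrices show, by hand, that all eight configurations occur.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $F=(F_1,F_2,F_3)$ is a triple of hermitian $3$-by-$3$ matrices,
$\id$ is the identity matrix, and $\bC^3$ carries the inner product
$\langle x,z\rangle:=x^*z$. A unit vector $x\in\bC^3$ determines the point
\[
w(x):=(\langle x,F_1x\rangle,\langle x,F_2x\rangle,\langle x,F_3x\rangle)
\in\bR^3,
\]
and these points form the \emph{joint numerical range} $W=W(F)$. This compact
set is convex by a theorem of Au-Yeung and Poon \cite{AP}.

For two matrices of size three, the possible shapes were found by Kippenhahn
\cite{Kip}. For three matrices, Chien and Nakazato \cite{CN} bounded the number
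of elliptical faces by four, using the singularities of a cubic surface. The
complete classification is due to Szyma\'nski, Weis, and \.Zyczkowski
\cite{SWZ}. It is presented again in the theses \cite{Sz1,Sz2}, and matrices
of size four are studied in \cite{PSSWZ}.

We use the terminology of \cite{SWZ}. A non-empty \emph{exposed face} of $W$ is
the set on which some linear functional attains its maximum over $W$. An
exposed face other than $W$ is \emph{large} if it is a filled ellipse or a
segment, and the numbers of large faces of these two kinds are $e$ and $s$,
respectively. A point of $W$ is a \emph{corner point} if three supporting
planes with linearly independent normals pass through it. The following is
Theorem~1.1 of \cite{SWZ}, with the eight configurations of its Figure~2 put
into words. No assumption is made on the dimension of $W$.

\begin{thm}\label{thm:main}
If $W$ has no corner point, then the following hold.
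\begin{enumerate}
\item Two distinct large faces have exactly one common point, and it is an
extreme point of both.
\item No point belongs to three distinct large faces.
\item The pair $(e,s)$ is one of
\[
(0,0),\quad(1,0),\quad(2,0),\quad(3,0),\quad(4,0),\quad
(0,1),\quad(1,1),\quad(2,1).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:two} gives (1), Lemma~\ref{lem:count} gives (2) and
$e+s\leq4$, and Lemma~\ref{lem:segments} gives $s\leq1$. If $s=1$, then every
ellipse contains an endpoint of the segment by (1), and no two ellipses contain
the same endpoint by (2). So $e\leq2$ in this case.
\end{proof}

The idea is that a large face is the image under $w$ of the unit vectors
orthogonal to a single vector $v$, and that $vv^*$ lies in the real span of
$\id,F_1,F_2,F_3$. This span has dimension at most four, which is the reason
for the bound $e+s\leq 4$. The absence of corner points is used just once, in
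Lemma~\ref{lem:key}. That lemma rules out both a point on three large faces
and a pair of segments.

\begin{rem}[Earlier work]
The intermediate claims in the proof above are those of \cite{SWZ}, and so are
the arguments that two large faces meet and that a segment meets at most two
other large faces. We give different proofs of the three remaining claims. In
Section~5 of \cite{SWZ}, assertion (2) comes from the lattice isomorphism
between exposed faces and normal cones \cite{Weis}. The bound $e+s\leq4$ comes
from embedding a complete graph into the boundary of $W$ and from the
non-planarity of $K_5$. The bound $s\leq1$ comes from Kippenhahn's
classification, a normal form from \cite{SW}, and computations in two cases.
None of these tools is needed here, and our proof of Theorem~\ref{thm:main}
depends on no cited result.

Describing faces by eigenspaces goes back to Toeplitz \cite{Toe}, and
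Lemma~\ref{lem:rank-one} is an instance of the known duality between
projections and sections of the set of density matrices, see \cite{BWZ}. The two
facts on the linear independence of matrices $vv^*$ which we verify within
Lemma~\ref{lem:count} are known in frame theory, see Section~4 of Cahill and
Chen \cite{CC}, in particular their Proposition~4.1.
\end{rem}

The proof of the theorem consists of Section~\ref{sec:faces} up to
Lemma~\ref{lem:rank-one}, and of Section~\ref{sec:arguments}. For completeness,
Lemma~\ref{lem:corner} recovers the two three-dimensional classes with a corner
point, which bring the total to ten, and Section~\ref{sec:examples} realizes
the eight pairs $(e,s)$.

\section{Exposed faces}\label{sec:faces}

This section translates faces and corner points into statements about positive
semi-definite matrices.

Let $\cA$ be the four-dimensional real vector space of affine functions on
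$\bR^3$. For $a(y)=u_0+u_1y_1+u_2y_2+u_3y_3$ we put
$a(F):=u_0\id+u_1F_1+u_2F_2+u_3F_3$. Then every unit vector $x$ satisfies
\begin{equation}\label{eq:form}
a(w(x))=\langle x,a(F)x\rangle .
\end{equation}
Hence $a\geq0$ on $W$ if and only if $a(F)$ is positive semi-definite, and in
that case $a(w(x))=0$ is equivalent to $a(F)x=0$. An affine function vanishing
at a given point is determined by its gradient. So $p\in W$ is a corner point
if and only if there are three linearly independent functions in $\cA$ which
vanish at $p$ and are non-negative on $W$.

\begin{lem}\label{lem:rank-one}
For every large face $G$ there are $a\in\cA$ and a non-zero $v\in\bC^3$ such
that $a(F)=vv^*$ and, for all unit vectors $x$,
\begin{equation}\label{eq:face}
w(x)\in G\iff a(w(x))=0\iff x\perp v.
\end{equation}
\end{lem}

\begin{proof}
Being exposed, $G$ is the zero set in $W$ of some $a\in\cA$ with $a\geq0$ on
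$W$. Thus $a(F)$ is positive semi-definite, and $w(x)\in G$ means
$x\in\ker a(F)$. This kernel is not $\bC^3$, because $G\neq W$. It has
dimension at least two, because $G$ has more than one point. So $a(F)$ has
rank one.
\end{proof}

The rest of this section is not used in the proof of Theorem~\ref{thm:main}.

\begin{rem}[Shape of the faces]\label{rem:shape}
If $x$ runs through the unit vectors of a two-dimensional subspace of $\bC^3$,
then $xx^*$ runs through a Euclidean $2$-sphere, the Bloch sphere. So $w(x)$
runs through an affine image of a $2$-sphere. Such an image is the surface of
an ellipsoid or, if it lies in a plane, a filled ellipse, a segment, or a
point. The proof of Lemma~\ref{lem:rank-one} applies to every exposed face
$G\neq W$ with more than one point. Hence all such faces are large.
\end{rem}

The next statement is contained in Lemma~4.10 of \cite{SWZ}. The common
eigenvector in its proof is due to Binding and Li \cite{BL}.

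\begin{lem}\label{lem:corner}
Let $\dim(W)=3$ and let $p$ be a corner point. Then $W$ is the convex hull of
$p$ and either a filled ellipsoid not containing $p$, or an ellipse whose plane
does not contain $p$. Accordingly, $(e,s)$ is $(0,\infty)$ or $(1,\infty)$.
\end{lem}

\begin{proof}
Write $p=w(x)$. The three functions $a$ which make $p$ a corner point satisfy
$a(F)x=0$, and they span the space of all affine functions vanishing at $p$.
Taking $a(y)=y_i-p_i$ we get $F_ix=p_ix$ for $i=1,2,3$. Therefore
\[
w(\alpha x+\beta z)=|\alpha|^2p+|\beta|^2w(z)
\]
for unit vectors $z\perp x$ and $|\alpha|^2+|\beta|^2=1$. So the convex set $W$
is the convex hull of $p$ and the set $E$ of these points $w(z)$. By
Remark~\ref{rem:shape} and $\dim(W)=3$, the set $E$ is a filled ellipse whose
plane misses $p$, or the surface of an ellipsoid. In the second case $p$ is
outside, since otherwise $W$ would be a filled ellipsoid and would have no
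corner point.
\end{proof}

\section{Arguments for the classification}\label{sec:arguments}

We now prove the lemmas quoted in the proof of Theorem~\ref{thm:main}. In this
section $G_1,G_2,\ldots$ denote mutually distinct large faces, and $a_i$ and
$v_i$ are attached to $G_i$ by Lemma~\ref{lem:rank-one}.

\begin{lem}\label{lem:two}
The vectors $v_1,v_2$ are linearly independent, and so are the functions
$a_1,a_2$. The set $G_1\cap G_2$ is a single point, which is extreme in $G_1$
and in $G_2$.
\end{lem}

\begin{proof}
By \eqref{eq:face}, proportional vectors or functions would give $G_1=G_2$. So
there is a unit vector $x\perp v_1,v_2$, unique up to a phase, and
\eqref{eq:face} shows $G_1\cap G_2=\{w(x)\}$. This point is the only minimizer
of $a_2$ on $G_1$ and of $a_1$ on $G_2$, hence it is extreme in both.
\end{proof}

The assumption on corner points enters through the following lemma.

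\begin{lem}\label{lem:key}
Let $W$ have no corner point and let $x\perp v_1,v_2$ be a unit vector. Then
every $b\in\cA$ with $b(F)x=0$ is a linear combination of $a_1$ and $a_2$.
\end{lem}

\begin{proof}
The hermitian matrices $P:=v_1v_1^*+v_2v_2^*$ and $b(F)$ annihilate $x$, and
$P$ is positive definite on $x^\perp=\bC v_1+\bC v_2$. So $P+\varepsilon b(F)$
is positive semi-definite for some small $\varepsilon>0$. The functions
\[
a_1,\qquad a_2,\qquad a_1+a_2+\varepsilon b
\]
are then non-negative on $W$ and vanish at $w(x)$. As $w(x)$ is not a corner
point, they are linearly dependent, whereas $a_1,a_2$ are independent.
\end{proof}

A dimension count bounds the number of large faces.

\begin{lem}\label{lem:count}
If $W$ has no corner point, then no point lies on three large faces, and there
are at most four large faces.
\end{lem}

\begin{proof}
Suppose a unit vector $x$ is orthogonal to $v_1,v_2,v_3$. Lemma~\ref{lem:key}
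with $b=a_3$ gives $v_3v_3^*=\lambda_1v_1v_1^*+\lambda_2v_2v_2^*$ for some
$\lambda_1,\lambda_2\in\bR$. The right side has rank two unless
$\lambda_1\lambda_2=0$. So $v_3$ is a multiple of $v_1$ or $v_2$, contrary to
Lemma~\ref{lem:two}. Thus any three of the $v_i$ form a basis of $\bC^3$, and
the first claim follows from \eqref{eq:face}.

Suppose there are five large faces. Since $\dim(\cA)=4$, there is a relation
$\sum_{i=1}^5\mu_ia_i=0$ in which, after renumbering, $\mu_5\neq0$. Applying the
matrix $\sum_{i=1}^5\mu_iv_iv_i^*=0$ to a unit vector $x\perp v_1,v_2$ we obtain
\[
\mu_3\langle v_3,x\rangle v_3+\mu_4\langle v_4,x\rangle v_4
+\mu_5\langle v_5,x\rangle v_5=0.
\]
As $v_3,v_4,v_5$ is a basis, $\langle v_5,x\rangle=0$. But then $x$ is
orthogonal to the basis $v_1,v_2,v_5$, which is impossible.
\end{proof}

To exclude two segments, we apply Lemma~\ref{lem:key} to the plane containing
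them.

\begin{lem}\label{lem:segments}
If $W$ has no corner point, then at most one large face is a segment.
\end{lem}

\begin{proof}
Suppose $G_1$ and $G_2$ are segments. They meet, so some non-zero $b\in\cA$
vanishes on both. Let $x\perp v_1,v_2$ be a unit vector and let $i\in\{1,2\}$.
By \eqref{eq:form} and \eqref{eq:face} we have $\langle z,b(F)z\rangle=0$ for
all $z\in v_i^\perp$. As $x\in v_i^\perp$, polarization gives
$\langle z,b(F)x\rangle=0$ for all $z\in v_i^\perp$. Hence
\[
b(F)x\in\bC v_1\cap\bC v_2=\{0\},
\]
and Lemma~\ref{lem:key} shows $b=\lambda_1a_1+\lambda_2a_2$ for some
$\lambda_1,\lambda_2\in\bR$. At a point of $G_2\setminus G_1$ the functions $b$
and $a_2$ vanish while $a_1$ does not, so $\lambda_1=0$. Likewise
$\lambda_2=0$, which contradicts $b\neq0$.
\end{proof}

\section{Examples}\label{sec:examples}

Examples of all eight configurations are given in \cite{SWZ}, where the lists
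of large faces are certified by writing a discriminant as a sum of squares. We
show that it is enough to look for matrices of rank one.

Each example is a four-dimensional real space $V$ of hermitian matrices
containing $\id$, and $F$ is any triple which completes $\id$ to a basis of $V$.
Then $\dim(W)=3$ by \eqref{eq:form}. Every non-zero matrix $vv^*\in V$ defines
an exposed face through \eqref{eq:face}, and non-proportional vectors define
different faces. All large faces arise in this way by Lemma~\ref{lem:rank-one}.
A function $b\in\cA$ vanishes on the face of $v$ exactly when the compression
of $b(F)$ to $v^\perp$ is zero. By Remark~\ref{rem:shape}, the face is therefore
a point, a segment, or an ellipse according as the compressions of $V$ to
$v^\perp$ form a space of dimension one, two, or three.

In each example there are only finitely many $v$ up to scalars, so $W$ has no
corner point by Lemma~\ref{lem:corner}. We describe $V$ by its general element,
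with parameters $\alpha,\beta,\gamma,\delta\in\bR$ and $z\in\bC$. Note that if
the $(j,k)$ entry of $vv^*$ vanishes, then row $j$ or row $k$ vanishes.

\begin{exa}[$(e,s)=(1,0),(0,1)$]
Consider the two spaces
\[
\begin{pmatrix}\alpha&z&0\\ \bar z&\beta&z\\ 0&\bar z&\beta\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\alpha&z&z\\ \bar z&\beta+\operatorname{Re}z&0\\
\bar z&0&\beta\end{pmatrix}.
\]
In both, a matrix of rank one has a zero row, so $z=0$ and then $\beta=0$. This
leaves only $v=(1,0,0)$. The lower right $2$-by-$2$ blocks show that its face is
an ellipse in the first case and a segment in the second.
\end{exa}

\begin{exa}[$(e,s)=(0,0),(1,1),(2,0)$]
Consider the three spaces
\[
\begin{pmatrix}\alpha&\gamma&\delta\\ \gamma&\eta&0\\ \delta&0&\beta\end{pmatrix},
\qquad\text{where}\quad
\eta=\beta,\quad \eta=\beta+\delta,\quad\text{or}\quad \eta=2\beta-\alpha.
\]
The first and the third occur in \cite{SWZ}. Rank one requires either
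$\gamma=\eta=0$ and $\alpha\beta=\delta^2$, or $\delta=\beta=0$ and
$\alpha\eta=\gamma^2$. In the first space this leaves $v=(1,0,0)$, whose face is
a point. In the second it leaves $(1,0,0)$, whose face is a segment, and
$(1,0,-1)$. In the third it leaves $(\pm\sqrt2,0,-1)$. For $v=(t,0,-1)$ with
$t\in\bR$, the hermitian form on $v^\perp$ has the matrix
\[
\begin{pmatrix}\alpha+2t\delta+t^2\beta&\gamma\\ \gamma&\eta\end{pmatrix}
\]
in the basis $(1,0,t)$, $(0,1,0)$. For each of the last three vectors $v$, these
matrices form a space of dimension three, so the face is an ellipse.
\end{exa}

\begin{exa}[$(e,s)=(2,1),(3,0),(4,0)$]
Consider the three spaces
\[
\begin{pmatrix}\alpha&\delta&\delta\\ \delta&\beta&\zeta\delta\\
\delta&\bar\zeta\delta&\gamma\end{pmatrix},
\qquad\text{where}\quad
\zeta=0,\quad\zeta=\ii,\quad\text{or}\quad\zeta=1.
\]
The matrices of rank one with $\delta=0$ give the three standard basis vectors.
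Their faces are ellipses, except that $(1,0,0)$ gives a segment when $\zeta=0$.
For $\delta\neq0$, rank one requires $\alpha\zeta=\delta$, which is possible only
for $\zeta=1$. By symmetry we then have $\alpha=\beta=\gamma=\delta$, so
$v=(1,1,1)$. This fourth face is an ellipse, because the diagonal matrices
compress injectively to $v^\perp$. Indeed, a zero compression forces
$\alpha+\beta=\alpha+\gamma=\beta+\gamma=0$.
\end{exa}

\begin{thebibliography}{99}

\bibitem{AP} Y.~H. Au-Yeung and Y.~T. Poon,
\emph{A remark on the convexity and positive definiteness concerning Hermitian
matrices}, Southeast Asian Bull. Math. \textbf{3} (1979), 85--92.

\bibitem{BWZ} I. Bengtsson, S. Weis, and K. \.Zyczkowski,
\emph{Geometry of the set of mixed quantum states: An apophatic approach},
arXiv:1112.2347.

\bibitem{BL} P. Binding and C.-K. Li,
\emph{Joint ranges of Hermitian matrices and simultaneous diagonalization},
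Linear Algebra Appl. \textbf{151} (1991), 157--167.

\bibitem{CC} J. Cahill and X. Chen,
\emph{A note on scalable frames}, arXiv:1301.7292.

\bibitem{CN} M.-T. Chien and H. Nakazato,
\emph{Flat portions on the boundary of the Davis--Wielandt shell of 3-by-3
matrices}, Linear Algebra Appl. \textbf{430} (2009), 204--214.

\bibitem{Kip} R. Kippenhahn,
\emph{\"Uber den Wertevorrat einer Matrix},
Math. Nachr. \textbf{6} (1951), 193--228.

\bibitem{PSSWZ} P. Pikul, I. Spitkovsky, K. Szyma\'nski, S. Weis, and
K. \.Zyczkowski,
\emph{The joint numerical range of three hermitian $4\times4$ matrices},
arXiv:2510.27670.

\bibitem{SW} I.~M. Spitkovsky and S. Weis,
\emph{Pre-images of extreme points of the numerical range, and applications},
arXiv:1509.05676.

\bibitem{Sz1} K. Szyma\'nski,
\emph{Uncertainty relations and joint numerical ranges},
thesis, arXiv:1707.03464.

\bibitem{Sz2} K. Szyma\'nski,
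\emph{Numerical ranges and geometry in quantum information: Entanglement,
uncertainty relations, phase transitions, and state interconversion},
thesis, arXiv:2303.07390.

\bibitem{SWZ} K. Szyma\'nski, S. Weis, and K. \.Zyczkowski,
\emph{Classification of joint numerical ranges of three hermitian matrices of
size three}, Linear Algebra Appl. \textbf{545} (2018), 148--173;
arXiv:1603.06569.

\bibitem{Toe} O. Toeplitz,
\emph{Das algebraische Analogon zu einem Satze von Fej\'er},
Math. Z. \textbf{2} (1918), 187--197.

\bibitem{Weis} S. Weis,
\emph{A note on touching cones and faces},
J. Convex Anal. \textbf{19} (2012), 323--353.

\end{thebibliography}
\end{document}
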